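\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Hs}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ext}{\operatorname*{ext}}

\begin{document}

\title{Degenerate self-interactions for a massive vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the condition that a massive vector field in four dimensions have a degenerate Hessian, with no assumption on the null eigenvector and no truncation in powers of $\partial A$. We consider analytic Lorentz-invariant deformations of the Proca lagrangian that depend on $\partial A$ and $A^2$, and show that they fall into five families. One is the generalized Proca family. Two others exist in every dimension, contain an arbitrary function of an auxiliary matrix, and reduce to Extended Proca-Nuevo for particular choices of that function. The last two are built with the four-dimensional Hodge dual and include simple rational lagrangians. In all cases a secondary constraint accompanies the primary one. Tree amplitudes show that the list contains theories equivalent neither to generalized Proca nor to Extended Proca-Nuevo. Finally, we give an infinite-dimensional subfamily that keeps its constraints when minimally coupled to dynamical gravity.
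\end{abstract}

\maketitle

\section{Introduction}

Infrared modifications of gravity have motivated a search for derivative interactions that do not excite ghosts. Galileon and Horndeski theories \cite{Galileon} and ghost-free massive gravity \cite{dRGT} are the best known outcomes. For a massive vector field, the lagrangian must have a degenerate Hessian with respect to the velocities, so that a constraint removes the fourth polarization.

The first solutions were the generalized Proca (GP) theories \cite{GP,Allys}. Beltr\'an Jim\'enez and Heisenberg \cite{BH} constructed them from the decoupling limit and from the Levi-Civita tensor. They found that the series in the symmetric part of $\partial A$ terminates, and they generated it from a determinant (see also \cite{Allys2}). In these theories the null eigenvector of the Hessian is the time direction. Degenerate extensions on curved spacetimes were given in \cite{beyond}.

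The null eigenvector can also depend on $\partial A$. This happens after a vector duality transformation \cite{duality} and in the AdS decoupling limit of massive gravity \cite{AdS}. The resulting nonlinear problem was posed order by order in \cite{BdRH}. De Rham and Pozsgay found an exact solution, Proca-Nuevo (PN), and showed that its four-point amplitudes never agree with those of GP \cite{PN}. Extended Proca-Nuevo (EPN) \cite{EPN} adds the GP terms that do not contribute to the Hessian. Its secondary constraint was derived in \cite{half} in two dimensions, and for the minimal model in any dimension. At fixed $A^2$, EPN has finitely many parameters, and it has no counterpart of the arbitrary function of the field strength present in GP. To our knowledge, no classification has been given that would decide whether other solutions exist.

We give that classification here and find that they do. Our auxiliary fields are suggested by the vielbein formulation of massive gravity \cite{vielbein} and by the first-order form of nonlinear electrodynamics \cite{Plebanski}. The use of constant forms modulo a symplectic form comes from the geometry of Monge-Amp\`ere equations and calibrations \cite{forms}. The analogous degeneracy problem for rotationally invariant graviton potentials was studied in \cite{Comelli}.

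In Section II we present the five families, derive their constraints and compare them with the known theories. In Section III we show that every degenerate deformation of the Proca lagrangian arises from a single construction. In Section IV we impose Lorentz invariance and prove that the list is complete. Section V deals with the coupling to gravity.

\section{Interactions from auxiliary fields}

We set the interaction scale to one and write $B^\mu{}_\nu=\partial_\nu A^\mu$, so that $dA=B\,dx$. Transposes are taken with the Minkowski metric, and $e_k$ denotes the elementary symmetric polynomials. In components we use $x^4=ix^0$, so that the dual $\tilde\xi_{ab}=\frac12\epsilon_{abcd}\xi_{cd}$ squares to one. Parameters may then be complex, and the physical theories are those with a real lagrangian. The Hessian for a time direction $n$ is
\begin{equation}
\Hs(n)_{ab}=n_\mu n_\nu\frac{\partial^2\Lag}{\partial B^a{}_\mu\,\partial B^b{}_\nu}.
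\end{equation}
We call $\Lag$ degenerate if $\det\Hs(n)=0$ for all $n$. In a Lorentz-invariant theory this follows from the condition for $n=dt$. The undifferentiated field is only a spectator in this condition, so every constant and free function below may also depend on $A$.

Linear combinations of minors of $B$ have $\Hs=0$, and we call them null lagrangians. They are the restrictions of constant four-forms on the eight-dimensional space of $(x,A)$ to the plane $dA=B\,dx$, and we identify the two notions. The Lorentz-invariant ones are spanned by $e_0(B),\dots,e_4(B)$ and $\Pf(B-B^T)$.

We may trade $(dx,dA)$ for any constant linear combinations $(u,v)$ that form a frame, writing $v=Eu$ and $\Lag\,d^4x=\ell(E)\,u^1\wedge\dots\wedge u^4$. This preserves degeneracy and maps null directions to null directions. Indeed, $\Lag$ is a function of degree one of the four-vector $\xi_0\wedge\dots\wedge\xi_3$ that spans the plane. When $\xi_1,\xi_2,\xi_3$ span the kernel of $n$, its Hessian in $\xi_0$ is $\Hs(n)$. The Lorentz-covariant frames are
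\begin{equation}
u=\kappa_1dx+\kappa_2dA,\qquad v=\kappa_3dx+\kappa_4dA,\qquad E=(\kappa_3+\kappa_4B)(\kappa_1+\kappa_2B)^{-1},
\end{equation}
with $\kappa_1\kappa_4\neq\kappa_2\kappa_3$. They include the duality of \cite{duality}. Let
\begin{equation}
S=\tfrac12(E+E^T),\qquad F=\tfrac12(E-E^T),\qquad G=E^T\tilde FE,\qquad \Gamma=1-t^2\det E .
\end{equation}
The lagrangians that we consider are
\begin{equation}\label{total}
\Lag=\det(\kappa_1+\kappa_2B)\,\ell_i(E)+\text{invariant null lagrangian},
\end{equation}
where
\begin{equation}\label{list}
\begin{aligned}
\ell_1&=f(F)+\alpha\,e_3(S)+\beta\,e_4(S),\\
\ell_2&=\alpha\,T+\tfrac12\beta\,(T^2-\tr E^TE), & T&=\ext_{\Lambda}\big[\tr(\Lambda^TE)+f(\Lambda)\big],\\
\ell_3&=\alpha\,D+\beta\,\frac{\det S}{D}, & D&=\ext_{y}\big[e^{f(y)}\det(E+y)\big],\\
\ell_4&=\Gamma\,f\Big(\frac{tG-F}{\Gamma}\Big),\\
\ell_5&=\int^{t}\!ds\,\lambda(s)\big[P-sP'+s^2(3P+sP')\det E-\Pf F\big].
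\end{aligned}
\end{equation}
Here $\alpha,\beta$ are constants and $f$, $\lambda(s)$, $P(s)$ are arbitrary functions. The variable $\Lambda$ is a Lorentz matrix and $y$ is an antisymmetric matrix, and either may be restricted to a submanifold. The symbol ``ext'' means the value at a locally unique stationary point that depends smoothly on $E$. In $\ell_4$ the parameter $t$ is constant. In $\ell_5$ it is a simple root of $\Pf(F-tG)=P(t)\,\Gamma^2$.

Our main result is the following.

\emph{All the lagrangians (\ref{total}) are degenerate. Conversely, let $\Lag(A^2,\partial A)$ be real analytic near the vacuum, invariant under the connected Lorentz group and degenerate. Suppose that its quadratic part is the Proca lagrangian up to total derivatives. Then, for each small value of $A^2$, it has the form (\ref{total}) on an open set of values of $\partial A$, and it is determined from there by analytic continuation.}

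We prove the first statement in this Section. Let $\omega$ be a nondegenerate constant two-form on the space of $(x,A)$, and let $\Sigma_\omega$ be the ten-dimensional set of planes on which it vanishes. We write $\equiv$ for equality on $\Sigma_\omega$. For four-forms this is the same as equality modulo multiples of $\omega$, because the Lagrangian planes span the primitive four-vectors. Suppose that an open set of matrices $B$ is foliated by pieces of such sets, with labels $z$. Suppose also that each leaf carries a null lagrangian $N_z$ with
\begin{equation}\label{master}
\delta N_z\equiv0 ,
\end{equation}
where $\delta$ varies the label at fixed $B$. Then $\Lag(B)=N_{z(B)}(B)$ is degenerate.

To see this, note that (\ref{master}) gives $\partial\Lag/\partial B=\partial N_z/\partial B$. The kernel of $n$ inside the plane $B$ is an isotropic three-plane. It is therefore contained in a pencil of Lagrangian planes, which is a line $B+s\,wn^T$ in the leaf. Along this line $z$ is constant. So is the momentum $(\partial N_z/\partial B)\,n$, since minors are affine in the velocities. Hence $\Hs(n)w=0$.

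The family $\ell_1$ needs no new argument. For $u=dx$ and $v=dA$ it consists of the GP terms $f(F)$, $\tilde F\tilde FS$ and $\tilde F\tilde FSS$ of \cite{BH}, up to null lagrangians.

For $\ell_2$ we take $\omega=u^T\wedge(\Lambda^Tv+yu)$ with $y$ antisymmetric. On the leaf, $X=\Lambda^TE+y$ is symmetric. Define
\begin{equation}\label{N2}
N_1=\tr X,\qquad N_2=\tfrac12N_1^2-\tfrac12\tr E^TE+\tfrac12\tr(X^TX-X^2),\qquad \vartheta=\tr(\Lambda^T\delta\Lambda\,y).
\end{equation}
The function $N_2$ is null, since it differs from $e_2(X)$ by an affine function of $E$. Its last term vanishes to second order on the leaf. Thus $\delta N_1\equiv\vartheta$ and $\delta N_2\equiv\vartheta N_1$, and
\begin{equation}\label{var2}
\delta(\lambda_0+\lambda_1N_1+\lambda_2N_2)\equiv(\delta\lambda_0+\lambda_1\vartheta)+(\delta\lambda_1+\lambda_2\vartheta)N_1+\delta\lambda_2\,N_2 .
\end{equation}
If $-y$ is the antisymmetric part of $\Lambda^TE$, the stationarity condition for $T$ reads $\vartheta=-\delta f$. It involves $E$ only through $y$, so $\Lambda$ and $y$ are constant along the leaf. The choice $\lambda_2=\beta$, $\lambda_1=\alpha+\beta f$, $\lambda_0=\alpha f+\frac12\beta f^2$ solves (\ref{master}) and gives $\ell_2$.

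For $\ell_3$ we take $\omega=U^T\wedge V$, where $V=v+yu$ and $U=u+wV$ with $y,w$ antisymmetric. Put $Z=E+y$. On the leaf, $X=Z^{-1}+w$ is symmetric. Define
\begin{equation}\label{N3}
N_1=\det Z,\qquad N_2=\det(1+wZ)=\det Z\det X,\qquad \vartheta=\tr(w\,\delta y).
\end{equation}
As forms, $N_1=V^1\wedge\dots\wedge V^4$ and $N_2=U^1\wedge\dots\wedge U^4$. We have $\delta\ln\det Z\equiv-\vartheta$. Since $Z^{-1}X^{-1}Z^{-1}=X-2w+wX^{-1}w$, we also have $\delta\ln\det X\equiv2\vartheta$. Therefore
\begin{equation}\label{var3}
\delta(\lambda_1N_1+\lambda_2N_2)\equiv(\delta\lambda_1-\lambda_1\vartheta)N_1+(\delta\lambda_2+\lambda_2\vartheta)N_2 .
\end{equation}
If $-w$ is the antisymmetric part of $Z^{-1}$, the stationarity condition for $D$ reads $\vartheta=\delta f$, so $y$ and $w$ are constant along the leaf. The choice $\lambda_1=\alpha e^f$, $\lambda_2=\beta e^{-f}$ solves (\ref{master}). On the leaf $X=Z^{-1}SZ^{-T}$, so $N_2\equiv\det S/\det Z$ and we obtain $\ell_3$. The arguments for $\ell_2$ and $\ell_3$ hold in any dimension.

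For the last two families we take $\omega=u^T\wedge v+u^T\wedge yu+t\,v^T\wedge\tilde yv$, whose leaf is
\begin{equation}\label{leaf4}
F+y+tE^T\tilde yE=0 .
\end{equation}
The dual of $K^T\xi K$ is $\det K\;K^{-1}\tilde\xi K^{-T}$. It follows that $\tilde G$ is minus the antisymmetric part of the adjugate of $E$. Hence the entries of $G$ are null lagrangians, $G=E\tilde FE^T$, and $E^T\tilde GE=F\det E$. These identities show that $y=(tG-F)/\Gamma$ solves (\ref{leaf4}). This solution is unique for small $t$, so the first of the relations
\begin{equation}\label{rel}
R:=F-tG+\Gamma y\equiv0,\qquad 2t\langle y,G\rangle\equiv\Gamma\Pf y-\Pf F
\end{equation}
holds for small $t$, and then in general by analyticity. Here $\langle\xi,\zeta\rangle=-\frac14\tr(\xi\tilde\zeta)$, so that $\langle\xi,\xi\rangle=\Pf\xi$. The second relation follows from pairing (\ref{leaf4}) with $F$ and subtracting $\langle y,R\rangle$. For any invariant null lagrangian $I$ with label-dependent coefficients,
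\begin{equation}\label{var4}
\delta\big(\langle\xi,R\rangle+I\big)\equiv-\langle\xi,G\rangle\,\delta t-2t\langle\xi,y\rangle\det E\;\delta t+\Gamma\langle\xi,\delta y\rangle+\delta I .
\end{equation}
For constant $t$ this vanishes if $I=\Gamma f(y)$ and $\langle\xi,\delta y\rangle=-\delta f$, which gives $\ell_4$. For $\xi=2t\lambda y$ and $P=\Pf y$, it vanishes by (\ref{rel}) if
\begin{equation}\label{var5}
\delta I=\lambda\big[P\,\delta t-t\,\delta P+t^2(3P\,\delta t+t\,\delta P)\det E-\Pf F\,\delta t\big].
\end{equation}
Taking $\lambda$ and $P$ to be functions of $t$ gives $\ell_5$. This proves that all five families are degenerate.

We next check that a secondary constraint follows. The relevant condition was identified in \cite{Comelli}, and its relation to Lorentz invariance was noted for scalar fields in \cite{CKR}. Near a Proca vacuum $\Hs(dt)$ has corank one. There is then a single primary constraint $\Phi(A,\partial_iA,\pi)$, and $w=\partial\Phi/\partial\pi$ is the null eigenvector. For test functions $\epsilon_1,\epsilon_2$,
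\begin{equation}
\{\Phi[\epsilon_1],\Phi[\epsilon_2]\}=\int(\epsilon_1\partial_i\epsilon_2-\epsilon_2\partial_i\epsilon_1)\,w^a\frac{\partial\Phi}{\partial(\partial_iA^a)} .
\end{equation}
Differentiating the identity $\Phi(A,\partial_iA,\partial\Lag/\partial\dot A)=0$ shows that the last factor is $-\frac12w^T(\partial\Hs/\partial n_i)w$. This is proportional to the first-order change of the zero eigenvalue of $\Hs(n)$, which vanishes. Preservation of $\Phi$ therefore gives a new constraint. The two constraints are deformations of the Proca pair, so they are independent near the vacuum. Dirac's count leaves at most three polarizations, and three are already present in the linear theory.

Each family contains deformations of the Proca theory. With $u=dx$ and $v=dx+dA$, the Maxwell term is $\tr F^2$. Up to null terms, this is the quadratic part of $\ell_2$ for $\alpha=-2$, $\beta=0$ and $f$ of at least fourth order in $\ln\Lambda$. It is the quadratic part of $\ell_3$ for $f=\frac k2\tr y^2+\dots$ and $\beta k-\alpha=2(k-1)\ne0$. If $P$ has a simple zero $t_0\ne0,\pm1$, the quadratic part of $\ell_5$ is proportional to $\Pf(F-t_0\tilde F)$, a multiple of the Maxwell term plus a null term. For $v=dA$, the family $\ell_4$ contains the rational lagrangian
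\begin{equation}
\Lag=\frac{\tr\,(F-tB^T\tilde FB)^2}{1-t^2\det B}-\frac12m^2A^2 ,
\end{equation}
which is real for imaginary $t$ and violates parity.

We can now locate EPN in the list. At fixed $A^2$ and up to null terms, it is $\sum_{k=1}^3\beta_ke_k(\mathcal X)$, where $\mathcal X=\sqrt{W^TW}$ and $W=1+B$. If $\beta_3=0$ this is $\ell_2$ with $E=W$ and $f=0$, because then $T=\tr\mathcal X$. The case $\beta_1=0$ follows by exchanging $u$ and $v$. Otherwise we set $k^2=\beta_3/\beta_1$, $u=(1-kW)dx$, $v=(1+kW)dx$ and $e^{-f}=\det(1-y)$. In terms of $\Lambda=(1-y)^{-1}(1+y)$,
\begin{equation}
\det(1-kW)\,D=\ext_\Lambda\det(\Lambda+kW)=\det(1+k\mathcal X),\qquad \det(1-kW)\,\frac{\det S}{D}=\det(1-k\mathcal X).
\end{equation}
These two determinants span the required combinations. Thus EPN corresponds to one particular function $f$ in each of $\ell_2$ and $\ell_3$.

The freedom in $f$ cannot be removed by field redefinitions. Consider $\Lag=-2T-\frac12m^2A^2$ with $E=W$. Adding to $f(e^\xi)$ an invariant polynomial $Q(\xi)$ of degree $N\geq4$ first changes $\Lag$ at order $N$, by $-2Q(F)$. This contact term changes the $N$-point tree amplitude. Indeed, if $F_\pm$ are the self-dual and anti-self-dual parts of $F$, the coefficient of $(\tr F_+^2)^a(\tr F_-^2)^b$ in $Q$ is detected at high energies with $2a$ positive and $2b$ negative helicities. Amplitudes with up to $N$ legs therefore determine of order $N^2$ coefficients of $f$. In EPN they depend on only of order $N$ coefficients, so a generic $f$ matches no EPN theory. If $f$ starts at sixth order, the four-point amplitudes remain those of PN, which match no GP theory \cite{PN}.

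\section{Systematic construction}

We now show that the construction (\ref{master}) is the only one. In this Section $\Lag(A,B)$ is any degenerate real analytic lagrangian with the Proca quadratic part. Its dependence on $A$ is arbitrary. We keep $A$ fixed and small, and work near $B=0$.

We first prove that the null eigenvector is linear in $n$. For generic $n$ the rank of $\Hs(n)$ is three. Let $w(n)$ be a homogeneous polynomial null vector whose components have no common factor. The adjugate of $\Hs$ is then $Q(n)\,ww^T$, where $Q$ is a polynomial and $\deg Q+2\deg w=6$.

Suppose that $Q$ is constant. The rank then drops only on the common zeros of $w$. These have codimension at least two, so the signature is the same on their complement in $\mathbb R^4$. Near the Maxwell Hessian, however, the signature is $(+,+,+,0)$ at a fixed timelike $n$ and $(+,-,-,0)$ at a fixed spacelike $n$. Hence $\deg w\le2$.

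Now take a sequence of points tending to the vacuum, with $\deg w$ fixed and $w$ normalized. Along a subsequence $w$ and $Q$ converge. At the vacuum the adjugate is a multiple of $(n^2)^2nn^T$, so the limit of $w$ is $l(n)\,n$, where $l^2$ divides $(n^2)^2$. Since $n^2$ is irreducible, this excludes the degrees $0$ and $2$. Near the vacuum we therefore have
\begin{equation}\label{M}
\Hs(n)\,M\,n=0
\end{equation}
for a matrix $M(B)$. The solutions of this linear system form a line, spanned by the identity at the vacuum. Thus $M$ can be chosen analytic and invertible.

Next we differentiate (\ref{M}). At a given point we make $M=1$ by a constant linear change of $dA$. If $\Lag'''$ is the third derivative in $B$ and $M'$ is the first derivative of $M$, then for any matrix $K$ and vector $w$
\begin{equation}\label{third}
\Lag'''(K,nn^T,wn^T)+w^T\Hs(n)M'(K)\,n=0 .
\end{equation}
Taking $w=n$ gives $\Lag'''(K,nn^T,nn^T)=0$. Differentiating this in $n$ gives $\Lag'''(K,nn^T,nk^T+kn^T)=0$ for all $K$, and in particular for $K=wn^T$. Equation (\ref{third}) then shows that $M'(nk^T+kn^T)\,n$ is parallel to $n$.

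For $k=n$ this says that $M'(nn^T)n=\chi(nn^T)\,n$, where $\chi$ is a linear function on symmetric matrices. Put $\mu=M'-\chi$. Differentiating $\mu(nn^T)n=0$ gives $\mu(nn^T)k=-\mu(nk^T+kn^T)n$, which is parallel to $n$. Hence $\mu(nn^T)k=n\,(n^Tck)$ for some matrix $c$, and $c$ is antisymmetric because $\mu(nn^T)n=0$. Returning to the original variables, let $\partial_s$ be the derivative in the direction $Ms$, for $s$ a constant symmetric matrix. We have shown that
\begin{equation}\label{dM}
\partial_sM=M\big(sc+\chi(s)\big),\qquad c^T=-c .
\end{equation}

It follows that $[\partial_s,\partial_{s'}]=\partial_{s''}$, where $s''=scs'-s'cs+\chi(s)s'-\chi(s')s$ is again symmetric. By Frobenius' theorem these directions are tangent to a foliation with ten-dimensional leaves. Applying the commutator to $M$ shows that $s'c_s-sc_{s'}$ is a multiple of the identity, where $c_s=\partial_sc-\chi(s)c$. For $s=nn^T$ and $s'=kk^T$ this matrix has rank at most two, so it vanishes. Then $k^Tc_{nn^T}=0$ whenever $k$ and $n$ are independent, and so
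\begin{equation}\label{dc}
\partial_sc=\chi(s)\,c .
\end{equation}

At each point $B$ we now define
\begin{equation}
V=M^{-1}(dA-B\,dx),\qquad U=dx+\tfrac12cV,\qquad\omega=U^T\wedge V .
\end{equation}
On a fixed plane $B'$, the form $2\omega$ restricts to the matrix $Y-Y^T-Y^TcY$, where $Y=M^{-1}(B'-B)$. From (\ref{dM}) we have $\partial_sY=-s-(sc+\chi(s))Y$. Together with (\ref{dc}) this gives $\partial_s\omega=-\chi(s)\,\omega$. Thus $\omega$ is constant up to scale along each leaf. It vanishes on the plane $B$ itself, so the leaf is an open piece of $\Sigma_\omega$.

It remains to find the null lagrangians. We fix a leaf and use a frame $(U,V)$ in which the leaf consists of the symmetric matrices $E$. The null directions have rank one and are tangent to the leaf, so they are the matrices $nn^T$. We expand
\begin{equation}
\ell=\ell^{(0)}(S)+\langle b(S),F\rangle+O(F^2).
\end{equation}

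The second derivative of $\ell^{(0)}$ along $nn^T$ vanishes. By differentiation in $n$, so does its mixed derivative along $nn^T$ and $nk^T+kn^T$. Its $j$th Taylor coefficient, evaluated on $n_1n_1^T,\dots,n_jn_j^T$, is therefore unchanged when a multiple of one $n_i$ is added to another. Polynomial invariants of $SL(j)$ are polynomials in the components of $n_1\wedge\dots\wedge n_j$ \cite{Weyl}. Here the polynomial is quadratic, which means that the term of degree $j$ in $\ell^{(0)}$ is a linear combination of $j\times j$ minors. We can thus remove $\ell^{(0)}$ by subtracting a null lagrangian.

The condition $\Hs(n)n=0$ now says that the derivative of the two-form $b$ along $nn^T$ is divisible by $n$. The $j$th Taylor coefficient of $b$, evaluated as before, is therefore divisible by each $n_i$. For $j\ge3$ it must vanish. For $j=2$ it equals $(n_1^Tb_2n_2)\,n_1\wedge n_2$ with $b_2$ antisymmetric. For $j=1$ it equals $n_1\wedge b_1n_1$ for some matrix $b_1$. Up to factors,
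\begin{equation}
b=b_0+Sb_1^T-b_1S+Sb_2S .
\end{equation}
This is the restriction to the leaf of a constant two-form. The wedge product of that form with $\omega$ reproduces $\langle b,F\rangle$ up to a factor and to terms $O(F^2)$.

Each leaf therefore carries a four-form $\Omega_z$ that agrees with $\Lag$ to first order along the leaf, and the construction is analytic in $z$. The form is unique up to multiples of $\omega_z^2$, because a two-form that vanishes on $\Sigma_\omega$ is a multiple of $\omega$. Differentiating $\Lag(B)=\Omega_{z(B)}(B)$ gives $\delta\Omega_z\equiv0$, which is (\ref{master}).

\section{Lorentz-invariant lagrangians}

We now assume that $A$ enters through $A^2$, so that $\Lag$ is an invariant function of $B$. The leaf through $B=0$ then has $\omega_0=dx^T\wedge dA$. Each nearby leaf contains exactly one small antisymmetric matrix $z$, which we use as its label. We fix the scale of $\omega_z$, and the multiple of $\omega_z^2$ in $\Omega_z$, by contraction with $\omega_0^{-1}$ and its square. Both forms then depend covariantly on $z$, and (\ref{master}) implies
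\begin{equation}\label{adm}
J\Omega_z\equiv0\qquad\text{for every Lorentz generator }J .
\end{equation}
A generic $z$ is conjugate to an element of the algebra $\mathfrak t$ spanned by the rotation of the $(1,2)$ plane and the boost of the $(3,4)$ plane. It is enough to take $z\in\mathfrak t$, and then both forms are $\mathfrak t$-invariant. We call a $\mathfrak t$-invariant four-form \emph{admissible} if it satisfies (\ref{adm}). We first solve this algebraic condition and then impose (\ref{master}) along $\mathfrak t$.

Let $\theta_r,\theta_{\bar r}$ and $\theta_b,\theta_{\bar b}$ be the null components of the doublet $\theta=(dx,dA)^T$ in the rotation plane and in the boost plane. For a $2\times2$ matrix $\alpha$ we put $(\alpha)_{ij}=\theta_i^T\wedge\varepsilon\alpha\,\theta_j$, where $\varepsilon$ is antisymmetric with $\varepsilon_{12}=1$. If $\bar\alpha$ is the adjugate of $\alpha$ and $\nu_j=dx_j\wedge dA_j$, then
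\begin{equation}\label{rules}
(\alpha)_{ji}=(\bar\alpha)_{ij},\qquad(\alpha)_{ij}\wedge(\beta)_{jk}=-\nu_j\wedge(\alpha\beta)_{ik}.
\end{equation}
We treat these matrices as complex quaternions. Thus $\alpha=\alpha_0+\bm\alpha$ with $\bm\alpha$ traceless, $\bm\alpha\bm\beta=-\bm\alpha\cdot\bm\beta+\bm\alpha\times\bm\beta$, and $\alpha\cdot\beta=\alpha_0\beta_0+\bm\alpha\cdot\bm\beta$. The general $\mathfrak t$-invariant forms are
\begin{equation}
\omega=(p)_{r\bar r}+(q)_{b\bar b},\qquad
\Omega=\tfrac12a_1(1)_{r\bar r}^2+\tfrac12a_2(1)_{b\bar b}^2+\sum(\alpha)_{r\bar r}\wedge(\beta)_{b\bar b},
\end{equation}
with $p=q=1$ at $z=0$. We describe the tensor $C=\sum\alpha\otimes\beta$ by
\begin{equation}
C_{00}=\sum\alpha_0\beta_0,\quad\bm g=\sum\beta_0\bm\alpha,\quad\bm h=\sum\alpha_0\bm\beta,\quad\mathsf m=\sum\bm\alpha\otimes\bm\beta,\quad\bm j=\sum\bm\alpha\times\bm\beta .
\end{equation}
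The multiples $\omega\wedge[(k)_{r\bar r}+(l)_{b\bar b}]$ of $\omega$ have
\begin{equation}\label{mult}
C=p\otimes l+k\otimes q,\qquad a_1=2p\cdot k,\qquad a_2=2q\cdot l .
\end{equation}
We also abbreviate
\begin{equation}
\rho=p_0+q_0,\qquad\bm s=\bm p+\bm q,\qquad\bm d=\bm p-\bm q,\qquad\bm\sigma=\bm g+\bm h,\qquad\bm\tau=\bm g-\bm h .
\end{equation}

Complex conjugation exchanges $r$ with $\bar r$ and fixes $b$ and $\bar b$. The entries of $\bm p,\bm g,\bm j$ are therefore imaginary and those of $\bm q,\bm h$ are real, so $\bm s^*=-\bm d$ and $\bm\tau^*=-\bm\sigma$. For $z\neq0$ the leaf does not contain $B=0$, so $\bm p$ and $\bm q$ do not both vanish. Hence $\bm s$ and $\bm d$ are both nonzero.

Consider the generator $J\theta_{\bar r}=\theta_{\bar b}$, $J\theta_b=-\theta_r$. By (\ref{rules}),
\begin{equation}
\begin{aligned}
J\Omega&=-\nu_r\wedge\big(a_1-\textstyle\sum\bar\alpha\beta\big)_{\bar r\bar b}+\nu_{\bar b}\wedge\big(a_2-\sum\alpha\bar\beta\big)_{rb},\\
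\omega\wedge(\gamma)_{r\bar b}&=-\nu_r\wedge(\bar p\gamma)_{\bar r\bar b}-\nu_{\bar b}\wedge(\gamma\bar q)_{rb}.
\end{aligned}
\end{equation}
The second line is the general multiple of $\omega$ with the same $\mathfrak t$-weight as the first. We put $\hat a_i=a_i-\tr C$ and eliminate $\gamma$ to find
\begin{equation}\label{quat}
(\hat a_1+\bm j+\bm\tau)\,\bar q+\bar p\,(\hat a_2+\bm j-\bm\tau)=0 .
\end{equation}
The other three generators are obtained from the exchanges $r\leftrightarrow\bar r$ and $b\leftrightarrow\bar b$, which replace the matrices of the corresponding plane by their adjugates. In particular, $\Omega$ is Lorentz invariant exactly when
\begin{equation}\label{inv}
\bm g=\bm h=\bm j=0,\qquad\tr\mathsf m=0,\qquad a_1=a_2=C_{00}.
\end{equation}

Performing both exchanges reverses $\bm p,\bm q,\bm\tau$ and keeps $\bm j$. The even and odd parts of (\ref{quat}) must then vanish separately:
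\begin{equation}\label{root}
\rho\bm j=\bm\tau\times\bm s,\quad q_0\hat a_1+p_0\hat a_2=\bm\tau\cdot\bm d,\quad\bm j\cdot\bm s=0,\quad\hat a_1\bm q+\hat a_2\bm p=(q_0-p_0)\bm\tau-\bm d\times\bm j .
\end{equation}
The single exchange $b\leftrightarrow\bar b$ gives the same equations with $\bm q,\bm h,\mathsf m,\bm j$ reversed. We insert the first two equations into the last one, and combine the two sets. The result is
\begin{gather}
(q\cdot q-p\cdot p)\,(\bm g,\bm h)=(a_2-a_1)\,(q_0\bm p,\,p_0\bm q),\label{R0}\\
\rho\bm j=\bm\tau\times\bm s=\bm d\times\bm\sigma,\qquad\text{and hence}\qquad\bm p\times\bm g=\bm q\times\bm h .\label{R1}
\end{gather}
If $\bm g=\bm h=0$, these equations imply (\ref{inv}). An admissible form is thus determined by $(\bm g,\bm h)$ up to invariant forms. For $\frac12\omega^2$ this pair is $(q_0\bm p,p_0\bm q)$.

For generic $z$, the pair $(\bm g,\bm h)$ of $\Omega_z$ is not proportional to $(q_0\bm p,p_0\bm q)$. Otherwise, on an open set of leaves, $\Omega_z$ could be replaced by an invariant form whose coefficients depend only on the two invariants of $z$. The momenta would then depend on the velocities through two functions, and $\Hs$ would have rank at most two. Equation (\ref{R0}) now gives $p\cdot p=q\cdot q$, which we normalize to one. It also gives $a_1=a_2=a$ for every admissible form.

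We next show that the span $\mathcal W$ of $\bm p,\bm q,\bm g,\bm h$ has dimension at most two and does not depend on the generic point $z$. The bound on the dimension follows from (\ref{R1}). If $\bm p\times\bm q\neq0$, that equation puts $\bm g$ and $\bm h$ in the plane of $\bm p$ and $\bm q$. If instead $\bm p=p_1\bm e$ and $\bm q=q_1\bm e$, it gives $\bm g=q_1\bm x$ and $\bm h=p_1\bm x$ modulo $\bm e$, for some vector $\bm x$.

Let $\bm n(z)$ be any vector orthogonal to $\mathcal W$. Then $\bm n\times\bm j=0$ by (\ref{R1}). Condition (\ref{master}) says that $\delta C$ has the form (\ref{mult}), so
\begin{equation}
\delta\bm g=l_0\bm p+q_0\bm k,\qquad\delta\bm h=p_0\bm l+k_0\bm q,\qquad\delta\bm j=\bm p\times\bm l+\bm k\times\bm q .
\end{equation}
We differentiate $\bm n\cdot\bm g=\bm n\cdot\bm h=0$ and $\bm n\times\bm j=0$, and eliminate $\bm n\cdot\bm k$ and $\bm n\cdot\bm l$. This leaves
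\begin{equation}\label{dn}
\frac{\bm g\cdot\delta\bm n}{q_0}\,\bm q-\frac{\bm h\cdot\delta\bm n}{p_0}\,\bm p+\delta\bm n\times\bm j=0 .
\end{equation}
We need to deduce that $\delta\bm n$ is orthogonal to $\mathcal W$.

If $\bm p\times\bm q\ne0$, we add a real multiple of $\omega^2$ to $\Omega$ to make $\bm j=0$. Then $\bm\tau=\mu\bm s$ by (\ref{R1}), and $\bm\sigma=\mu^*\bm d$ by reality. Here $\mu\ne0$, since the pair $(\bm g,\bm h)$ cannot vanish. Thus $\bm g$ and $\bm h$ span $\mathcal W$, and (\ref{dn}) gives the claim.

If $\bm p$ and $\bm q$ are parallel, then $p_1^2\ne q_1^2$ and $\rho\bm j=(p_1^2-q_1^2)\,\bm e\times\bm x$. When $\bm x$ is independent of $\bm e$, the $\bm x$ component of (\ref{dn}) gives $\bm e\cdot\delta\bm n=0$. The $\bm e$ component then reads $(q_1^2-p_1^2)\,\bm x\cdot\delta\bm n/(\rho p_0q_0)=0$, as required. When $\bm g=g_1\bm e$ and $\bm h=h_1\bm e$, equation (\ref{dn}) reads $(g_1p_0q_1-h_1q_0p_1)\,\bm e\cdot\delta\bm n=0$. The first factor is nonzero because $(\bm g,\bm h)$ is not proportional to $(q_0\bm p,p_0\bm q)$. This proves that $\mathcal W$ is constant.

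We fix a plane $\Pi\supset\mathcal W$. By analyticity it contains the four vectors for all small $z$, so we may take the generic point $z$ as close to zero as we wish. We now allow complex frames with $\kappa_1\kappa_4-\kappa_2\kappa_3=1$, for which $\omega_0=u^T\wedge v$. The two-forms $u_r\wedge u_{\bar r}$, $v_r\wedge v_{\bar r}$ and $u_r\wedge v_{\bar r}+v_r\wedge u_{\bar r}$ correspond to vectors that we call $uu$, $vv$ and $uv$. The first two are null and orthogonal to the third. In a suitable frame, $\Pi$ is spanned by $uu,vv$ if it is nondegenerate and by $uu,uv$ if it is degenerate. By (\ref{R1}), the admissible forms with $\bm g,\bm h\in\Pi$ span at most three dimensions modulo invariant forms. There are three cases.

\emph{First case: $p_0\neq q_0$.} We begin by showing that an admissible multiple of $\omega$ is proportional to $\omega^2$. In four-vector notation, the first two equations in (\ref{root}) say that
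\begin{equation}
C-C^T=(p+q)\wedge\xi,\qquad a-\tr C=\xi\cdot(q-p),
\end{equation}
where $\xi=-\bm\tau/\rho$ modulo $p+q$. We insert (\ref{mult}), after subtracting a multiple of $\omega^2$ to make $a=0$. The first equation forces $k+l=\mu p+\mu'q$ and $\xi=\mu'q-k$. The second then gives $\mu'=-\mu$, so $k+l=\mu(p-q)$. In the same way $k+\bar l$ is a multiple of $p-\bar q$, and the scalar parts show that the factor is again $\mu$. Hence $k=\mu p+\gamma$ and $l=-\mu q-\gamma$ for a scalar $\gamma$. The condition $a=0$ becomes $\mu+\gamma p_0=\mu+\gamma q_0=0$, so $k=l=0$.

If $\Pi$ is degenerate, we use the two-form introduced for $\ell_2$, with $\ln\Lambda,y\in\mathfrak t$, and the forms $N_1,N_2$ of (\ref{N2}). If $\Pi$ is nondegenerate, we use the two-form introduced for $\ell_3$, with $y,w\in\mathfrak t$, and the forms of (\ref{N3}). In each plane these two-forms arise from $\omega_0$ by a unimodular change of frame. By the inverse function theorem they therefore cover all unit $p,q$ near $1$ with $\bm p,\bm q\in\Pi$. The forms $N_1,N_2$ are admissible, because $\vartheta$ vanishes along Lorentz orbits when the two labels commute. They also have $\bm g,\bm h\in\Pi$. For (\ref{N2}) this holds because they contain at most two factors of $v$. For (\ref{N3}) it holds because they are products of two-forms with no $uv$ component.

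We claim that no nontrivial combination $\lambda_1N_1+\lambda_2N_2+\frac12\lambda_3\omega^2$ is Lorentz invariant.

For (\ref{N2}), the part quadratic in $E$ is the trace, on two-forms, of $(\lambda_2+\lambda_3'\star)\wedge^2\!\Lambda^T\wedge^2\!E$. Here $\star$ is the dual and $\lambda_3'$ is a fixed nonzero multiple of $\lambda_3$. Invariance requires $(\lambda_2+\lambda_3'\star)\wedge^2\!\Lambda^T$ to be a scalar on each eigenspace of $\star$. On these eigenspaces $\wedge^2\Lambda$ rotates by the angles $\varphi_1\pm\varphi_2$, where $p_0=\cos\varphi_1$ and $q_0=\cos\varphi_2$. Neither angle vanishes, so $\lambda_2=\lambda_3=0$. The part linear in $E$ then gives $\lambda_1=0$.

For (\ref{N3}), each $N_i$ has $a=0$ and $C=\alpha\otimes\beta$ with $\alpha\cdot p=\beta\cdot q=0$. The combination thus has $a=\lambda_3$, $Cq=\lambda_3p$ and $C^Tp=\lambda_3q$. If (\ref{inv}) holds, the scalar part of $Cq$ gives $\lambda_3q_0=\lambda_3p_0$, so $\lambda_3=0$. Then $C=\mathsf m$ is a symmetric traceless operator on $\Pi$ that annihilates $\bm p$ and $\bm q$. One of these vectors is not null, because $p_0\neq q_0$. Hence $C=0$, and the claim follows.

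The dimension bound now gives $\Omega=\lambda_1N_1+\lambda_2N_2+I$ modulo $\omega^2$, where $I$ is invariant and $(\lambda_1,\lambda_2)\ne0$. Moreover $N_1$, $N_2$ and the invariant forms are linearly independent on the leaf, because a relation among them would be an admissible multiple of $\omega$. We can therefore set each coefficient in $\delta\Omega$ to zero, using (\ref{var2}) or (\ref{var3}).

In the degenerate case we separate the constant term $\lambda_0$ from $I$. We find that $\vartheta=-\delta f$ is exact, that $\lambda_0,\lambda_1,\lambda_2$ are as given below (\ref{var2}), and that the rest of $I$ is constant. In the nondegenerate case we find $\vartheta=\delta f$, $\lambda_1=\alpha e^f$, $\lambda_2=\beta e^{-f}$ and constant $I$. By covariance these relations hold on an open set of labels, which we complexify. Near a generic label, the values of $\Lambda$, or of $y$ in the nondegenerate case, fill a submanifold. The form of $\vartheta$ shows that $f$ is a function on it. The relation between $\vartheta$ and $\delta f$ is then the stationarity condition for $T$ or $D$. Its solution is locally unique because each $E$ lies on a single leaf. We have obtained $\ell_2$ and $\ell_3$.

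\emph{Second case: $p_0=q_0$ and $\bm p\times\bm q=0$ identically.} Here $\bm p\cdot\bm p=\bm q\cdot\bm q$ while $p_1^2\ne q_1^2$, so $\bm e$ is null. Its direction is constant, since $\Pi$ contains at most two null directions. We choose the frame in which $\bm e=uu$. Then $\omega=u^T\wedge(v+yu)$, the leaves are $F=-y$, and $y_{12}^2\ne y_{34}^2$. For $S={\rm diag}(s_1,\dots,s_4)$ we have on the leaf
\begin{equation}
e_3(E)=e_3(S)+y_{12}^2(s_3+s_4)+y_{34}^2(s_1+s_2),\qquad e_4(E)=(s_1s_2+y_{12}^2)(s_3s_4+y_{34}^2).
\end{equation}
It follows that $e_3(S)$, $e_4(S)$ and $e_0(E),\dots,e_4(E)$ are linearly independent there.

By (\ref{R1}), all the admissible forms span at most four dimensions modulo invariant forms. The forms $e_3(E+y)$ and $e_4(E+y)$ are admissible, being stationary in $y$ on the leaf. The forms $\omega\wedge u^T\wedge\xi u$ with $\xi\in\mathfrak t$ are admissible because $\langle[J,y],\xi\rangle=0$, and they have $(\bm g,\bm h)\neq0$ for $\xi\ne0$. These four forms are therefore a basis. Thus $\Omega$ equals $\alpha e_3(E+y)+\beta e_4(E+y)+\sum_{k\ge1}c_ke_k(E)$, plus terms that are constant on the leaf together with their label derivatives. Condition (\ref{master}) forces $\alpha$, $\beta$ and the $c_k$ to be constant. We have obtained $\ell_1$.

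\emph{Third case: $p_0=q_0$ identically and $\bm p\times\bm q\ne0$.} Now $\bm s$ and $\bm d$ form an orthogonal basis of $\Pi$. Their squares are complex conjugates and cannot both vanish, so $\Pi$ is nondegenerate. The common square of $\bm p$ and $\bm q$ is generically nonzero. Otherwise they would stay along the two different null directions of $\Pi$. This is impossible, because the Taylor series of $\omega_z$ is covariant under the complex Lorentz transformation that exchanges the two planes.

Up to scale we can therefore write $\omega=u^T\wedge v+u^T\wedge yu+v^T\wedge y'v$, with $y_{12}y'_{12}=y_{34}y'_{34}\ne0$. This means that $y'=t\tilde y$ with $t\neq0$, so the leaf is (\ref{leaf4}).

For $\xi\in\mathfrak t$, the null lagrangians $\langle\xi,F\rangle$ and $\langle\xi,G\rangle$ are proportional to $\omega_0\wedge u^T\wedge\xi u$ and $\omega_0\wedge v^T\wedge\tilde\xi v$. Their only nonzero entries are $\bm g,\bm h\in\Pi$. Equations (\ref{rel}) give three independent relations on the leaf among these four forms and the invariant ones. There are no others. Indeed, a relation is a form (\ref{mult}) with $\bm k,\bm l\in\Pi$, $\bm j=0$, $\tr\mathsf m=0$ and $a_1=a_2$. Since $\bm p$ is not null, these conditions determine $l$ from $k$, which has three components.

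The two forms $\langle\xi,R\rangle$ with $\xi\in\mathfrak t$ are admissible, because $\langle[J,\xi],F-tG\rangle\equiv-\Gamma\langle[J,\xi],y\rangle=0$. They have $\bm j=0$, whereas $\omega^2$ does not. By the dimension bound, $\Omega=\langle\xi,R\rangle+I$ modulo $\omega^2$, with $\xi\ne0$ and $I$ invariant. We now set (\ref{var4}) to zero, using the fact that (\ref{rel}) are the only relations.

If $t$ is constant, then $\delta I=-\Gamma\langle\xi,\delta y\rangle$. Hence $I$ is $\Gamma f(y)$ plus a constant invariant form, and we obtain $\ell_4$.

If $t$ varies, the term $\langle\xi,G\rangle\delta t$ can be cancelled only when $\xi$ is parallel to $y$. Then $\xi=2t\lambda y$ and (\ref{var5}) must hold. The coefficients of $\Pf F$, $1$ and $\det E$ in that equation must be closed one-forms. The first condition gives $\lambda=\lambda(t)$. The other two give
\begin{equation}
(2\lambda+t\lambda')\,\delta P\wedge\delta t=0,\qquad\lambda'\,\delta P\wedge\delta t=0 .
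\end{equation}
Since $\lambda\ne0$, $P$ is a function of $t$, and we obtain $\ell_5$. This completes the proof of the main result.

\section{Curved spacetimes}

Degeneracy is a pointwise property, so it survives minimal coupling to a fixed metric. A dynamical metric is more demanding, because $\nabla_\mu A_\nu$ contains the extrinsic curvature. It was shown in \cite{EPN} that the PN term $\tr\mathcal X$ keeps its primary constraint, while the couplings considered there for the other PN terms do not. The first of these results extends to the whole subfamily $\beta=0$ of $\ell_2$. Consider
\begin{equation}
\Lag=\sqrt{-g}\,\Big\{\tfrac12M_{\rm Pl}^2R[g]+G_3(A^2)\nabla_\mu A^\mu+\ext_\Lambda\big[\alpha(A^2)\Lambda^{\mu\nu}\nabla_\nu A_\mu+f(\Lambda,A)\big]\Big\},
\end{equation}
where $\Lambda$ is orthogonal with respect to $g$. The function $f$ is any scalar built from $\Lambda$, $A$ and $g$ for which the expansion around flat space starts with the Einstein-Proca theory.

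Let $n$ be the unit normal and $\gamma_{ij}$ the spatial metric. In the variables $n^\mu A_\mu$ and $A_i$, no time derivatives of the lapse or the shift appear. The momenta conjugate to these variables are the components of $\pi^\mu=-\sqrt\gamma\,(\alpha\Lambda^{\mu\nu}n_\nu+G_3n^\mu)$. Since $\Lambda$ is orthogonal, they obey
\begin{equation}
\Phi=(\pi+\sqrt\gamma\,G_3n)^2+\gamma\,\alpha^2=0,
\end{equation}
whatever the dependence of $\Lambda$ on the extrinsic curvature.

This constraint contains no spatial derivatives, no lapse and no shift. It therefore commutes with itself and with the primary gravitational constraints. Its preservation cannot fix the lapse or the shift, which are arbitrary by covariance, so it imposes a further constraint. At linear order this is the Gauss law of the Proca field, so it is independent of the others near the vacuum. Of the $20$ canonical variables in $\gamma_{ij}$ and $A$, the four first-class constraints remove $8$ and the new pair removes $2$. At most five degrees of freedom remain, as in the Einstein-Proca theory.

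\section{Discussion}

We have classified the analytic Lorentz-invariant deformations $\Lag(A^2,\partial A)$ of the Proca theory with a degenerate Hessian. The finite series of \cite{BH} and the square-root interactions of \cite{PN,EPN} both belong to the list (\ref{list}). The free function of the field strength in GP has a counterpart in the families that contain PN, where it becomes a function of an auxiliary matrix.

The classification is local in $\partial A$, and the five families overlap. When $A_\mu$ is also contracted with $\partial A$, the result of Section III still holds, the list still describes $\Lag(0,\partial A)$, and Section II gives many examples. We have not enumerated all the solutions in that case. We have also not studied hyperbolicity or stability on nontrivial backgrounds, which will restrict the free functions. Whether the new theories other than those of Section V can be coupled to dynamical gravity remains open.

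\end{document}
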